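\documentclass[reqno]{amsart}
\usepackage{fullpage,palatino,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\0}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\st}{\colon}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\BBB}{\mathfrak B}
\newcommand{\III}{\mathfrak I}
\DeclareMathOperator{\Le}{Le}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\conv}{conv}
\newcommand{\defterm}[1]{\textbf{#1}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Unbounded Matroids Are Vertex Decomposable}
\author{Claude}
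\date{Autonomous unpublished manuscript}
\keywords{Matroid, unbounded matroid, submodular system, shellable, vertex decomposable}
\subjclass[2020]{05B35, 05E45, 52B22, 52B40}

\begin{document}

\begin{abstract}
An unbounded matroid, or U-matroid, is given by a function that obeys the matroid rank axioms but is defined only on the order ideals of a poset. The two principal results of Berggren, Martin and Samper on U-matroids state that each has a largest extension to a matroid, and that its bases generate a shellable simplicial complex. The first follows in a few lines from a classical formula of Edmonds. We prove the second by a short induction that uses no polyhedral geometry and gives the stronger conclusion of vertex decomposability. We deduce characterizations of U-matroid basis systems by the Gale order and by shellability of restrictions. Finally, we exhibit a U-matroid of rank three for which no lexicographic order and no linear functional induces a shelling. Thus the original argument by line shellings, and the lexicographic criterion drawn from it, fail in general.
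\end{abstract}

\maketitle

\section{Introduction}

A \defterm{matroid} can be specified by its rank function, which is defined on all subsets of a finite set~$E$. The rank axioms involve only cardinalities, unions and intersections, so they still make sense on the lattice $\D$ of order ideals of a poset on~$E$. Rank functions of this kind occur in the work of Faigle~\cite{Faigle}. Berggren, Martin and Samper~\cite{BMS} named the resulting structures \defterm{unbounded matroids}, or \defterm{U-matroids}, because their base polyhedra are the possibly unbounded generalized permutahedra with 0,1 vertices. The supports of these vertices are the \defterm{bases} of the U-matroid, and they generate its \defterm{pseudo-independence complex}. We collect the two principal results of~\cite{BMS} in one statement.

\begin{thm}[{\cite[Thms.~4.12, 4.14 and~5.1]{BMS}}]\label{thm:main}
Let $U$ be a U-matroid.
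\begin{enumerate}
\item There is a matroid $\hat U$ extending $U$ whose rank function dominates that of every extension of $U$ to a larger lattice. Its base polytope is the intersection of the base polyhedron of $U$ with the unit cube.
\item The pseudo-independence complex of $U$ is shellable.
\end{enumerate}
\end{thm}

This paper gives a short proof of Theorem~\ref{thm:main} that assumes no result of~\cite{BMS}. It relates to earlier work as follows.

\begin{enumerate}
\item In~\cite{BMS}, the matroid $\hat U$ is built one atom at a time, and submodularity is checked in six cases. It is quicker to write down its rank function by the convolution formula of Edmonds~\cite{Edmonds}. Alfarano and Degen~\cite[Prop.~3.11]{AD} have recently used convolution in just this setting to obtain a matroid extension. We do not improve on that argument. We reproduce it, and check that it yields the domination and polytope statements and agrees with the recursive construction.

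\item Our contribution is the proof of shellability. The only earlier argument that we know, that of~\cite{BMS}, truncates the base polyhedron, passes to the polar dual, takes part of a line shelling, and transfers it to the simplicial complex by a result of Heaton and Samper~\cite{HS}. We replace all of this with one application of submodularity and an induction with two cases. The model is Provan and Billera's proof that matroids are vertex decomposable~\cite{PB}. Removing the last vertex of a fixed total order is also familiar, from shifted complexes and the ordered complexes studied by Samper~\cite{Samper}. The new step is to treat the links of all faces together and to \emph{choose the order afresh for each face}.

\item The geometric argument would show that the bases can be shelled in the order given by a linear functional. From this it is inferred in \cite[Thm.~5.3]{BMS} that every linear extension of the poset induces a lexicographic shelling, as in Bj\"orner's theorem for matroids \cite[Thm.~7.3.4]{Bjorner}. We show by example that both assertions are false. To our knowledge, the proof given here is therefore also the first complete proof of Theorem~\ref{thm:main}(2). The analogue of Gale's theorem~\cite{Gale} stated in \cite[Thm.~5.3]{BMS} is correct, and we prove it together with a substitute for the lexicographic criterion.
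\end{enumerate}

Section~\ref{sec:background} contains the definitions. Sections~\ref{sec:generous} and~\ref{sec:shelling} prove the two parts of Theorem~\ref{thm:main} and are independent of each other. Section~\ref{sec:bases} gives the characterization of basis systems (Theorem~\ref{thm:bases}) and the counterexample (Proposition~\ref{prop:counter}). Section~\ref{sec:further} records two open problems. Statement numbers in~\cite{BMS} refer to the version of December 2023.

\section{Background: U-matroids and simplicial complexes}\label{sec:background}

We abbreviate $A\cup\{e\}$ and $A\sm\{e\}$ to $A+e$ and $A-e$.

\subsection{U-matroids}

Let $\P$ be a poset on a finite set $E$. Write $J(\P)$ for its lattice of order ideals and $\Le(\P)$ for its set of linear extensions. By Birkhoff's theorem, the lattices $J(\P)$ are exactly the accessible distributive lattices of~\cite{BMS}. The initial segments of a linear extension are order ideals, and every chain of order ideals consists of initial segments of some linear extension.

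\begin{defn}
A \defterm{U-matroid} is a triple $U=(E,\D,\rho)$, where $\D=J(\P)$ and $\rho:\D\to\Nn$ satisfies $\rho(\0)=0$ and, for $A,A'\in\D$,
\begin{align}
&0\leq\rho(A')-\rho(A)\leq|A'\sm A|\quad\text{if }A\subseteq A' &&\text{(bounded increase);}\label{increase}\\
&\rho(A)+\rho(A')\geq\rho(A\cup A')+\rho(A\cap A') &&\text{(submodularity).}\label{submod}
\end{align}
A \defterm{lattice extension} of $U$ is a U-matroid $(E,\D',\phi)$ with $\D'\supseteq\D$ and $\phi|_\D=\rho$.
\end{defn}

Matroids are the case $\D=2^E$. With $\xx(A)=\sum_{e\in A}x_e$, the \defterm{submodular polyhedron} and \defterm{base polyhedron} are
\[
\AAA(U)=\{\xx\in\Rr^E\st \xx(A)\leq\rho(A)\ \ \forall A\in\D\},\qquad
\BBB(U)=\{\xx\in\AAA(U)\st\xx(E)=\rho(E)\}.
\]
For $\sigma\in\Le(\P)$, let $\sigma_e$ be the set of elements strictly preceding $e$, and put
\[
B(\sigma)=\{e\in E\st\rho(\sigma_e+e)-\rho(\sigma_e)=1\}.
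\]
The sets $B(\sigma)$ are the \defterm{bases} of $U$. This agrees with the geometric definition, because the vertices of $\BBB(U)$ are exactly the characteristic vectors of these sets \cite[Thm.~3.22]{Fujishige}. Each increment of $\rho$ along $\sigma$ is $0$ or $1$, so
\begin{equation}\label{telescope}
|B(\sigma)\cap A|=\rho(A)\quad\text{for every initial segment $A$ of $\sigma$.}
\end{equation}
The \defterm{pseudo-independence complex} $\Delta(U)$ consists of all subsets of bases. By~\eqref{telescope} it is pure, with facets of size $\rho(E)$.

\subsection{Simplicial complexes}

Let $\Gamma$ be a simplicial complex on $E$; we allow elements of $E$ that are not vertices. Its \defterm{restriction} to $A\subseteq E$ and the \defterm{link} of a face $F$ are
\[
\Gamma|_A=\{G\in\Gamma\st G\subseteq A\},\qquad
\lk_\Gamma F=\{G\subseteq E\sm F\st G\cup F\in\Gamma\}.
\]
The \defterm{deletion} of $e$ is $\Gamma|_{E-e}$. We call $\Gamma$ \defterm{shellable} if it is pure and its facets have a \defterm{shelling}: a total order such that, whenever $G$ precedes $H$, some facet $G'$ preceding $H$ satisfies $G\cap H\subseteq G'$ and $|H\sm G'|=1$.

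A pure complex $\Gamma$ is \defterm{vertex decomposable}~\cite{PB} if it is a simplex (possibly $\{\0\}$), or if it has a vertex $e$ whose link and deletion are vertex decomposable, the deletion having the same dimension as $\Gamma$. A cone over a vertex decomposable complex is vertex decomposable, using the same choices of vertices.

Vertex decomposable complexes are shellable~\cite{PB}. Indeed, shell the deletion of $e$, and then list the facets containing $e$ according to a shelling of its link. The shelling condition is inherited unless $e\in H\sm G$, and in that case any facet of the deletion containing $H-e$ serves as $G'$.

\section{Generous extensions}\label{sec:generous}

Fix a U-matroid $U=(E,\D,\rho)$. Following Edmonds~\cite{Edmonds}, define
\begin{equation}\label{formula}
\hat\rho(S)=\min_{A\in\D}\big(\rho(A)+|S\sm A|\big)\qquad(S\subseteq E).
\end{equation}

\begin{thm}\label{thm:generous}
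The triple $\hat U=(E,2^E,\hat\rho)$ is a matroid extending $U$. Every lattice extension $(E,\D',\phi)$ of $U$ satisfies $\phi\leq\hat\rho|_{\D'}$. Thus $\hat\rho|_{\D'}$ is the largest extension of $\rho$ to $\D'$.
\end{thm}

\begin{proof}
For $S\in\D'$ and $A\in\D$, bounded increase gives $\phi(S)\leq\phi(S\cup A)\leq\rho(A)+|S\sm A|$. Hence $\phi\leq\hat\rho|_{\D'}$. In particular $\rho(S)\leq\hat\rho(S)$ for $S\in\D$, and the term $A=S$ gives equality.

Each term of~\eqref{formula} grows by $0$ or $1$ when an element is added to $S$, so their minimum does too. For submodularity, let $A$ and $A'$ attain the minima for $S$ and $S'$. Then
\[
|S\sm A|+|S'\sm A'|\geq|(S\cup S')\sm(A\cup A')|+|(S\cap S')\sm(A\cap A')|,
\]
because an element counted on the right is counted on the left, and an element counted twice on the right is counted twice on the left. Adding~\eqref{submod} gives $\hat\rho(S)+\hat\rho(S')\geq\hat\rho(S\cup S')+\hat\rho(S\cap S')$.
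\end{proof}

Let $\III(\hat U)$ be the convex hull of the characteristic vectors of the independent sets of $\hat U$. By the matroid polytope theorem~\cite{Edmonds}, it consists of the vectors $\xx\geq0$ with $\xx(S)\leq\hat\rho(S)$ for all $S\subseteq E$, and its face $\xx(E)=\hat\rho(E)$ is $\BBB(\hat U)$.

\begin{cor}\label{cor:polytopes}
We have
\begin{align*}
\III(\hat U)&=\AAA(U)\cap[0,1]^E=\conv(\AAA(U)\cap\{0,1\}^E),\\
\BBB(\hat U)&=\BBB(U)\cap[0,1]^E=\conv(\BBB(U)\cap\{0,1\}^E).
\end{align*}
In particular, $\BBB(\hat U)$ contains every matroid base polytope that lies in $\BBB(U)$.
\end{cor}

\begin{proof}
Since $\hat\rho$ extends $\rho$, we have $\III(\hat U)\subseteq\conv(\AAA(U)\cap\{0,1\}^E)\subseteq\AAA(U)\cap[0,1]^E$. A point of the last set satisfies $\xx(S)\leq\xx(A)+|S\sm A|\leq\rho(A)+|S\sm A|$ for all $A\in\D$, so it lies in $\III(\hat U)$. For the second line, pass to the face $\xx(E)=\rho(E)$.
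\end{proof}

This proves Theorem~\ref{thm:main}(1). We now identify $\hat U$ with the \defterm{generous extension} of~\cite{BMS}, which is defined by repeating the following step until the lattice is $2^E$. Choose $a\in E$ with $\{a\}\notin\D$, let $\D[a]=\D\cup\{A+a\st A\in\D\}$, and extend $\rho$ to the sets $S\in\D[a]\sm\D$ by
\begin{equation}\label{atom}
\rho_a(S)=\min\big(\rho(\bar S),\ \rho(S-a)+1\big),
\end{equation}
where $\bar S$ is the smallest member of $\D$ containing $S$.

\begin{prop}
We have $\rho_a=\hat\rho|_{\D[a]}$, and the recursion ends at $\hat\rho$ for every sequence of choices.
\end{prop}

\begin{proof}
The two numbers in~\eqref{atom} are the terms $A=\bar S$ and $A=S-a$ of~\eqref{formula}, and every other term is at least one of them. Indeed, if $a\in A$, then $A\cup S=A\cup(S-a)\in\D$, so $\rho(A)+|S\sm A|\geq\rho(A\cup S)\geq\rho(\bar S)$. If $a\notin A$, then $\rho(A)+|S\sm A|\geq\hat\rho(S-a)+1=\rho(S-a)+1$.

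So $\hat\rho$ extends $\rho_a$. It is the largest matroid extension of $\rho_a$, since every such extension also extends $\rho$. The second assertion follows by induction on the number of steps.
\end{proof}

\section{The pseudo-independence complex}\label{sec:shelling}

For $A\in\D$, let $U|A$ be the U-matroid on ground set $A$ obtained by restricting $\rho$ to the order ideals contained in $A$. The next proposition rests on the standard inequality behind the greedy algorithm; compare \cite[Prop.~3.6]{BMS}.

\begin{prop}\label{prop:restrict}
If $A\in\D$, then $\Delta(U)|_A=\Delta(U|A)$.
\end{prop}

\begin{proof}
A linear extension $\tau$ of the subposet $A$ can be continued to some $\sigma\in\Le(\P)$, and then $B(\tau)=B(\sigma)\cap A$. This gives the inclusion $\supseteq$. Conversely, let $\sigma\in\Le(\P)$ be arbitrary and let $\tau$ be the order it induces on $A$. For $e\in A$, submodularity applied to $\sigma_e$ and $\tau_e+e$ gives
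\[
\rho(\tau_e+e)-\rho(\tau_e)\geq\rho(\sigma_e+e)-\rho(\sigma_e).
\]
Hence $B(\sigma)\cap A\subseteq B(\tau)$.
\end{proof}

Theorem~\ref{thm:main}(2) follows from the case $F=\0$ of the next result.

\begin{thm}\label{thm:vd}
For every U-matroid $U$ and every face $F$ of $\Delta=\Delta(U)$, the complex $\lk_\Delta F$ is vertex decomposable.
\end{thm}

\begin{proof}
We induct on $|E|+|E\sm F|$, the case $E=\0$ being trivial. Choose $\sigma\in\Le(\P)$ with $F\subseteq B(\sigma)$, and let $e$ be the last element of $E$ in this order. Then $E-e\in\D$. By Proposition~\ref{prop:restrict}, the deletion $\Delta'=\Delta|_{E-e}$ is the pseudo-independence complex of a U-matroid on $E-e$. So its facets have size $\rho(E-e)$, and $L=\lk_{\Delta'}(F-e)$ is vertex decomposable by induction.
\medskip

\noindent\underline{\textbf{Case 1:} $\rho(E-e)<\rho(E)$.} Every facet of $\Delta$ contains $e$, so $\Delta$ is the cone over $\Delta'$ with apex $e$. Thus $\lk_\Delta F$ is $L$ if $e\in F$, and is a cone over $L$ otherwise.
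\medskip

\noindent\underline{\textbf{Case 2:} $\rho(E-e)=\rho(E)$.} Then $e\notin B(\sigma)$, so $e\notin F$. Hence $L$ is the deletion of $e$ from $\lk_\Delta F$, and both complexes have facets of size $\rho(E)-|F|$. If $e$ is not a vertex of $\lk_\Delta F$, then $\lk_\Delta F=L$. If it is a vertex, then its link there is $\lk_\Delta(F+e)$, which is vertex decomposable by induction, so $e$ meets the requirements of the definition.
\end{proof}

\section{Basis systems: The criteria of Gale and Bj\"orner}\label{sec:bases}

Let $\sigma$ be a total order on $E$. For $r$-subsets $B,B'$ of $E$, we say that $B$ is below $B'$ in the \defterm{Gale order} of $\sigma$ if $|B\cap A|\geq|B'\cap A|$ for every initial segment $A$. Equivalently, for each $i$, the $i$th element of $B$ comes no later than the $i$th element of $B'$. Lexicographic order refines Gale order. For a nonempty family $\B$ of $r$-subsets, write $f_\B(\sigma)$ for its lexicographically first member. If $\B$ has a least member in Gale order, then that member is $f_\B(\sigma)$.

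The equivalence of (a) and (b) below is stated in \cite[Thm.~5.3]{BMS}, and our proof that (b) implies (a) is a shortened form of the one given there. Conditions (c) and (d) extend the classical description of matroid complexes by their restrictions \cite[Prop.~III.3.1]{Stanley}. For a single total order, purity of initial restrictions is studied in~\cite{CMS}.

\begin{thm}\label{thm:bases}
Let $\P$ be a poset on $E$, let $\B$ be a nonempty family of $r$-subsets of $E$, and let $\Delta$ be the complex it generates. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\B$ is the set of bases of a U-matroid $U=(E,J(\P),\rho)$.
\item $f_\B(\Le(\P))=\B$, and $\B$ has a least member in the Gale order of each $\sigma\in\Le(\P)$.
\item $f_\B(\Le(\P))=\B$, and $\Delta|_A$ is pure for each $A\in J(\P)$.
\item $f_\B(\Le(\P))=\B$, and $\Delta|_A$ is shellable for each $A\in J(\P)$.
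\end{enumerate}
\end{thm}

\begin{proof}
(a)$\implies$(d): By Proposition~\ref{prop:restrict} and Theorem~\ref{thm:vd}, the complex $\Delta|_A$ is shellable, with facets of size $\rho(A)$. In particular $|B\cap A|\leq\rho(A)$ for all $B\in\B$. By~\eqref{telescope}, $B(\sigma)$ is least in the Gale order of $\sigma$, so $f_\B(\sigma)=B(\sigma)$. Thus every basis is a value of $f_\B$.
\medskip

(d)$\implies$(c): Shellable complexes are pure by definition.
\medskip

(c)$\implies$(b): Let $A_0\subset\cdots\subset A_n=E$ be the initial segments of $\sigma$. Successively choose facets $F_i$ of $\Delta|_{A_i}$ with $F_0\subseteq\cdots\subseteq F_n$. Then $F_n\in\B$, and purity gives $|F_n\cap A_i|\geq|F_i|\geq|B\cap A_i|$ for all $B\in\B$ and all $i$.
\medskip

(b)$\implies$(a): Put $\rho(A)=\max_{B\in\B}|B\cap A|$. Clearly $\rho(\0)=0$ and~\eqref{increase} holds. By hypothesis,
\begin{equation}\label{attained}
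\rho(A)=|f_\B(\sigma)\cap A|\quad\text{whenever $A$ is an initial segment of $\sigma\in\Le(\P)$.}
\end{equation}
Given ideals $A,A'$, choose $\sigma$ with both $A\cap A'$ and $A\cup A'$ as initial segments, and let $B=f_\B(\sigma)$. Then
\[
\rho(A\cap A')+\rho(A\cup A')=|B\cap A|+|B\cap A'|\leq\rho(A)+\rho(A').
\]
So $\rho$ defines a U-matroid. By~\eqref{attained} we have $B(\sigma)=f_\B(\sigma)$ for all $\sigma\in\Le(\P)$, so its set of bases is $\B$.
\end{proof}

In \cite[Thm.~5.3]{BMS}, a further condition is asserted to be equivalent to (a): that $f_\B(\Le(\P))=\B$ and the lexicographic order of every $\sigma\in\Le(\P)$ is a shelling. As observed there, this condition is sufficient. In a lexicographic shelling, every facet but the first can be lowered in Gale order by a single exchange, and (b) follows. However, the condition is not necessary.

\begin{prop}\label{prop:counter}
There is a U-matroid $U$ of rank $3$ on $12$ elements such that no shelling of $\Delta(U)$ refines the Gale order of any total order on $E$. In particular, no lexicographic order is a shelling, and neither is the order induced by any linear functional that takes distinct values on the vertices of $\BBB(U)$.
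\end{prop}

\begin{proof}
Let $\Pi$ be the set of six intersection points of four general lines in the real plane. For each $p\in\Pi$, add a new point $p'$ in general position. Let $E$ be the resulting set of twelve points and $M$ its matroid of affine dependence. Let $\P$ have the six relations $p<p'$, and define $U$ by restricting the rank function of $M$ to $J(\P)$.

Fix $p\in\Pi$, and let $\{p,a,b\}$ and $\{p,c,d\}$ be the two collinear triples containing it. Linear extensions beginning $a,b,p,p'$ and $c,d,p,p'$ show that
\[
G=\{a,b,p'\}\quad\text{and}\quad H=\{c,d,p'\}
\]
are bases of $U$. Now consider any basis $B(\tau)=\{u,v,p'\}$ containing $p'$. In $M$, the point $p$ is spanned by the elements of $B(\tau)$ that come no later than $p$ in $\tau$. These do not include $p'$, so $p$ lies on the line through $u$ and $v$. Consequently, a basis that contains $p'$ and exactly one of $c,d$ must be $\{c,p,p'\}$ or $\{d,p,p'\}$.

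Suppose that some shelling refines the Gale order of a total order $\sigma$. Take $p$ to be the last element of $\Pi$ in $\sigma$. By symmetry, assume that $G$ precedes $H$. Then some basis preceding $H$ contains $G\cap H=\{p'\}$ and exactly one of $c,d$. But both candidates arise from $H$ by replacing an element with the later element $p$, so both follow $H$. This is a contradiction.

For the last assertion, sort $E$ by the coefficients of the functional. Ordering the bases by increasing value then refines the resulting Gale order. For decreasing value, negate the functional.
\end{proof}

\begin{remark}
The theorem of Heaton and Samper for matroids \cite[Thm.~1]{HS} is unaffected. Its proof uses the fact that the bases containing a given independent set $F$ are the vertices of a face of the base polytope, cut out by the valid inequality $\xx(F)\leq|F|$. This inequality need not hold on a U-matroid base polyhedron. In the example, the coordinate indexed by $p'$ is unbounded above.
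\end{remark}

\section{Further questions}\label{sec:further}

\begin{enumerate}
\item For which U-matroids does every linear extension induce a lexicographic shelling? This class contains all matroids but omits the U-matroid of Proposition~\ref{prop:counter}.
\item Lexicographic shellings of a matroid describe its $h$-vector in terms of internal activity~\cite{Bjorner}. Do the shellings produced by Theorem~\ref{thm:vd} lead to a comparable notion of activity for U-matroids?
\end{enumerate}

\end{document}
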